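\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}

\title{The Exact Price of Anarchy of\\ Generalized Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Generalized Network Creation Game of Bil\`o, Friedrich, Lenzner and Melnichenko [SPAA'19], selfish agents buy incident edges of a weighted host graph, at $\alpha$ times their weight, in order to be close to all other agents. Bil\`o et al.\ showed that the Price of Anarchy is $(\alpha+2)/2$ for metric weights and conjectured that it has the same value for arbitrary non-negative weights. The best upper bounds so far were their $((\alpha+2)/2)^2$ and the bound $2(\alpha+1)$ of Friedemann et al.\ [SPAA'21]. We prove the conjecture for every $\alpha>0$. We also obtain the upper bound $\alpha+1$ for Greedy Equilibria and for the bilateral version of the game, where it is tight.
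\end{abstract}

\section{Introduction}
Large communication networks are rarely planned as a whole. Their links are built by independent parties, each of which weighs the price of a link against the connections it provides. The Network Creation Game of Fabrikant et al.~\cite{Fab03} is a standard model of this process, and its Price of Anarchy~\cite{KP99} measures how much worse the outcome can be than a central design.

Bil\`o et al.~\cite{BFLM19} extended the game to links of different lengths and determined its Price of Anarchy when the lengths form a metric. But the length of a direct link need not obey the triangle inequality: it may have to cross difficult terrain, or may be practically unavailable. Then an equilibrium can contain edges that are much longer than the optimum's path between their endpoints. Such edges increase both the building cost and the distances. We show that the worst-case loss is nevertheless the same as in the metric case.

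\subsection{Model and Notation}
An instance of the \emph{Generalized Network Creation Game (GNCG)} consists of a parameter $\alpha>0$ and a complete undirected host graph on a finite set $V$ of agents, with weights $w(u,v)\ge 0$. In the \emph{M--GNCG} the weights satisfy the triangle inequality. Agent $u$ chooses a set $S_u\subseteq V\setminus\{u\}$ and \emph{owns} the edges $(u,v)$ with $v\in S_u$. All owned edges together form an undirected network $G$ with weighted shortest-path distances $d_G$. The cost of $u$ and the \emph{social cost} are
\[
\cost(u,G)=\alpha\sum_{v\in S_u}w(u,v)+\sum_{v\in V}d_G(u,v),\qquad \cost(G)=\sum_{u\in V}\cost(u,G).
\]
We write $w(E)$ for the total weight of an edge set or graph $E$, and $\OPT$ for a network of minimum social cost. A \emph{pair} is an unordered pair of distinct agents.

A network is in \emph{Nash Equilibrium (NE)} if no agent can lower her cost by changing her strategy. It is in \emph{Greedy Equilibrium (GE)}~\cite{L12} if no agent can do so by adding, deleting or swapping one edge. The \emph{Price of Anarchy (PoA)} for a given $\alpha$ is the supremum of $\cost(G)/\cost(\OPT)$ over all instances and all NE networks $G$.

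In the \emph{bilateral} GNCG~\cite{GLW25}, both endpoints pay $\alpha w(e)$ for an edge $e$. A network is \emph{pairwise stable} if no agent gains by deleting one incident edge and no two agents both gain by adding the edge between them.

\subsection{Related Work}
For unit weights the PoA is $\mathcal O(\sqrt\alpha)$~\cite{Fab03} and $2^{\mathcal O(\sqrt{\log |V|})}$~\cite{De12}. With weights it is much larger. Bil\`o et al.~\cite{BFLM19} proved that the PoA of the M--GNCG is $(\alpha+2)/2$, already for tree metrics. For arbitrary weights they gave the upper bound $((\alpha+2)/2)^2$. They observed that their method, which compares the two networks pair by pair, cannot do better, and they conjectured that the true value is $(\alpha+2)/2$ \cite[Conjecture~2]{BFLM19}.

The work closest to ours is by Friedemann et al.~\cite{FFG21}, who proved the upper bound $2(\alpha+1)$ and thereby settled the order of growth. Gawendowicz, Lenzner and Weyand~\cite{GLW25} transferred this bound to the bilateral game and gave a lower bound of $\alpha+1$ there. We are not aware of better bounds for either game.

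We build on several ideas from this literature. Accounting by pairs, and evaluating a new edge on two destinations at once, come from the metric proof in~\cite{BFLM19}. Retaining a shortest equilibrium path for each edge of $\OPT$, and letting agents delete the other edges, is the approach of~\cite{FFG21}. Comparing an equilibrium with one of its spanning subgraphs goes back to Albers et al.~\cite{Al06} and is used for weighted graphs in~\cite{GLW25}. That single deletions control multiple deletions appears in~\cite{CP05,GLW25}.

\subsection{Our Contribution}
Our main result, Theorem~\ref{thm:main}, is that the PoA of the GNCG equals $(\alpha+2)/2$ for every $\alpha>0$. This proves the conjecture of Bil\`o et al.\ and extends their tight metric bound to all non-negative weights. Before that, we give a short proof of the weaker bound $\alpha+1$, which needs only stability under single-edge changes and also settles the bilateral game. Table~\ref{tab} summarizes the results.

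\begin{table}[ht]
\centering
\caption{Bounds on the PoA for arbitrary non-negative weights.}\label{tab}
\smallskip
\begin{tabular}{@{}llll@{}}\toprule
\textbf{Setting}&\textbf{Lower bound}&\textbf{Previous upper bound}&\textbf{This paper}\\\midrule
GNCG, NE&$\frac{\alpha+2}{2}$ \cite{BFLM19}&$\left(\frac{\alpha+2}{2}\right)^2$ \cite{BFLM19}, $2(\alpha+1)$ \cite{FFG21}&$=\frac{\alpha+2}{2}$ (Thm.~\ref{thm:main})\\[3pt]
GNCG, connected GE&$\frac{\alpha+2}{2}$ \cite{BFLM19}&&$\le\alpha+1$ (Thm.~\ref{thm:greedy})\\[3pt]
Bilateral GNCG&$\alpha+1$ \cite{GLW25}&$2(\alpha+1)$ \cite{GLW25}&$=\alpha+1$ (Cor.~\ref{cor:bil})\\\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
Throughout, let
\[
k:=\frac{\alpha+2}{2}.
\]
Every NE is connected, because an agent can make her cost finite by buying all incident edges. If no agent gains by deleting an edge, then an edge with two owners has weight $0$, so the total edge cost is $\alpha w(G)$.

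A connected graph with non-negative lengths has a \emph{consistent} system of shortest paths: one simple shortest path is chosen for each pair, and every subpath of a chosen path is chosen. To obtain one, break ties by adding $\varepsilon2^{-i}$ to the length of the $i$-th edge, for sufficiently small $\varepsilon>0$. For the connected network $G$ under consideration we fix such a system. We write $P(u,v)$ for the chosen path, read from $u$ to $v$, and we abbreviate $d:=d_G$.

\begin{lemma}\label{lem:add}
Suppose that no agent in $G$ gains by adding one edge. For all $x\ne y$ and all $Z\subseteq V\setminus\{x,y\}$,
\[
d(x,y)+\sum_{z\in Z}\bigl(d(x,z)-d(y,z)\bigr)\le(\alpha+1+|Z|)\,w(x,y).
\]
\end{lemma}
\begin{proof}
Adding $y$ to $S_x$ costs $x$ at most $\alpha w(x,y)$ and increases none of her distances. Afterwards her distance to each $z\in Z\cup\{y\}$ is at most $w(x,y)+d(y,z)$. The total saving on these nodes cannot exceed $\alpha w(x,y)$.
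\end{proof}

The next theorem is not needed later, but it shows the basic approach.

\begin{theorem}\label{thm:greedy}
If $G$ is connected and no agent gains by adding or deleting one edge, then $\cost(G)\le(\alpha+1)\cost(\OPT)$.
\end{theorem}
\begin{proof}
Let $G'$ be the union of the paths $P(x,y)$ over all edges $(x,y)$ of $\OPT$. Lemma~\ref{lem:add} gives $d(x,y)\le(\alpha+1)w(x,y)$. Hence $w(G')\le(\alpha+1)w(\OPT)$ and $d_{G'}\le(\alpha+1)d_{\OPT}$.

Let $R_u$ be the set of edges outside $G'$ owned by $u$. Deleting $e\in R_u$ affects the distance from $u$ to $z$ only if $P(u,z)$ starts with $e$, and increases it by at most $d_{G'}(u,z)-d(u,z)$. No such deletion is improving, so summing over $e\in R_u$ yields
\[
\alpha w(R_u)\le\sum_{z}\bigl(d_{G'}(u,z)-d(u,z)\bigr).
\]
Summing over $u$ gives $\cost(G)\le\alpha w(G')+\sum_{u,z}d_{G'}(u,z)\le(\alpha+1)\cost(\OPT)$.
\end{proof}

\begin{corollary}\label{cor:bil}
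In the bilateral GNCG, the PoA of connected pairwise stable networks is $\alpha+1$.
\end{corollary}
\begin{proof}
If $d(x,y)>(\alpha+1)w(x,y)$, then both $x$ and $y$ gain by adding $(x,y)$. So the preceding proof applies, with $R_u$ the set of all edges at $u$ outside $G'$ and with every edge paid for twice. It is shown in~\cite{GLW25} that the PoA is at least $\alpha+1$ for three or more agents.
\end{proof}

\section{General Weighted Host Graphs}
\begin{theorem}\label{thm:main}
For every $\alpha>0$, every NE network $G$ of the GNCG satisfies
\[
\cost(G)\le\frac{\alpha+2}{2}\,\cost(\OPT).
\]
Equality is attained with three agents. Thus the PoA of the GNCG is $\frac{\alpha+2}{2}$.
\end{theorem}

Fix a NE $G$. If $d(x,y)\le k\,w(x,y)$ held for all edges of $\OPT$, then the proof of Theorem~\ref{thm:greedy} would already give the bound. We therefore study the edges of $\OPT$ that violate this inequality. We then define one deviation for each agent, in which she deletes some of her edges and buys some of the violating edges. Finally, we compare the total cost of these deviations with $k\cdot\cost(\OPT)$. A violating edge may cause a deficit, which we charge to at most two specially chosen pairs of agents.

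\subsection{Stretched Edges and Routes}
An edge $f=(x,y)$ of $\OPT$ is \emph{stretched} if $d(x,y)>k\,w(x,y)$. For such an edge put
\[
w_f:=w(x,y),\qquad L_f:=d(x,y),\qquad \delta_f:=L_f-kw_f,\qquad h_f:=(\alpha+1)w_f-L_f.
\]
We omit the index when $f$ is clear. We have $\delta>0$, and Lemma~\ref{lem:add} gives $h\ge0$ and hence $w>0$. The definitions imply
\begin{equation}\label{eq:id}
\alpha w=2\delta+2h,\qquad L=w+2\delta+h,\qquad 2kw=L+w+h.
\end{equation}
For $z\notin\{x,y\}$ define
\[
g_x(z):=d(x,z)-d(y,z)-w,\qquad g_y(z):=d(y,z)-d(x,z)-w.
\]
These numbers may be negative. By Lemma~\ref{lem:add},
\begin{equation}\label{eq:gain}
\sum_{z\in Z}g_x(z)\le h\quad\text{and}\quad\sum_{z\in Z}g_y(z)\le h\qquad\text{for all }Z\subseteq V\setminus\{x,y\}.
\end{equation}
The triangle inequality for $d$ gives $g_y(z)\ge 2\delta+h-2d(x,z)$, and symmetrically for $g_x$. Consequently,
\begin{equation}\label{eq:iso}
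d(x,z)\ge\delta\quad\text{and}\quad d(y,z)\ge\delta\qquad\text{for all }z\notin\{x,y\}.
\end{equation}

Since $L>w$, the edge $f$ is not in $G$. Thus $P(x,y)=p_0,p_1,\dots,p_t$, where $p_0=x$ and $p_t=y$, has $t\ge2$ edges. An edge of this path is \emph{$f$-light} if its weight is less than $\delta-w$. By~\eqref{eq:iso}, the first and last edges are not $f$-light. The $f$-light edges partition the inner nodes $p_1,\dots,p_{t-1}$ into maximal subpaths, possibly single nodes, which we call the \emph{blocks} of $f$.

\begin{lemma}\label{lem:block}
Every block of $f$ has weight less than $(1+\alpha/3)w$.
\end{lemma}
\begin{proof}
This is clear for a single node. Consider a block $p_i,\dots,p_j$ with $i<j$, and let $a:=d(x,p_i)$. Since $d(x,p_{i+1})<a+\delta$, we get from~\eqref{eq:gain} that
\[
h\ge g_y(p_i)+g_y(p_{i+1})>2(2\delta+h)-4a-2\delta.
\]
So $4a>2\delta+h$. Adding $2a\ge2\delta$ gives $a>(4\delta+h)/6$. The same bound holds for $d(p_j,y)$. Therefore, by~\eqref{eq:id},
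\[
d(p_i,p_j)<L-\frac{4\delta+h}{3}=w+\frac{2\delta+2h}{3}=\Bigl(1+\frac\alpha3\Bigr)w.\qedhere
\]
\end{proof}

\paragraph{Routes}
Call an edge \emph{light} if it is $f$-light for some stretched $f$. Let $F$ be the union of $\OPT$ and all light edges, with lengths
\[
\ell(e):=\begin{cases}w(e)/(1+\alpha/3)&\text{if $e$ is light},\\ w(e)&\text{otherwise.}\end{cases}
\]
Let $D$ denote distance in $F$, so that $D\le d_{\OPT}$. Fix a consistent system of shortest paths $Q(u,v)$ in $F$, called \emph{routes}. A stretched edge is not in $G$, so it has length $\ell(f)=w_f$. All other edges of $F$ are called \emph{plain}. Since $1+\alpha/3\le k$, a plain edge $(x,y)$ satisfies $d(x,y)\le k\,\ell(x,y)$.

\begin{lemma}\label{lem:F}
Let $(x,y)$ be an edge of $F$.
\begin{enumerate}
\item[(a)] If $Z\subseteq V\setminus\{x,y\}$ and $|Z|\le2$, then
\[
d(x,y)+\sum_{z\in Z}\bigl(d(x,z)-d(y,z)\bigr)\le(\alpha+1+|Z|)\,\ell(x,y).
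\]
In particular, $d(x,y)+|d(x,z)-d(y,z)|\le2k\,\ell(x,y)$ for all $z\notin\{x,y\}$.
\item[(b)] If $y$ is an inner node of some path $P(x,z)$, then $(x,y)$ is plain.
\end{enumerate}
Moreover, for all nodes $u,v,z$:
\begin{enumerate}
\item[(c)] If $z$ is not on $Q(u,v)$, then $|d(u,z)-d(v,z)|\le kD(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an edge that is not light, (a) is Lemma~\ref{lem:add}. For a light edge, the left side is at most $(1+|Z|)(1+\alpha/3)\ell(x,y)$, which suffices because $|Z|\le2$. In the situation of (b), part (a) gives $2d(x,y)\le2k\,\ell(x,y)$. Finally, (a) and the triangle inequality give $|d(x,z)-d(y,z)|\le k\,\ell(x,y)$ for $z\notin\{x,y\}$. Summing along $Q(u,v)$ proves (c).
\end{proof}

A node $u$ \emph{uses} a stretched edge $(x,y)$ \emph{from $x$ to $y$} if $Q(u,y)$ ends with this edge. By consistency, this holds whenever some route starting at $u$ traverses the edge in that direction. The light edges were added to $F$ to obtain the following property.

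\begin{lemma}\label{lem:dir}
The nodes of a block of $f$ use $f$ in at most one direction.
\end{lemma}
\begin{proof}
Suppose $p$ uses $f$ from $x$ to $y$, and $p'$ in the same block uses it from $y$ to $x$. Possibly $p=p'$. Then
\[
2w=\bigl(D(p,y)-D(p,x)\bigr)+\bigl(D(p',x)-D(p',y)\bigr)\le2D(p,p').
\]
But Lemma~\ref{lem:block} and the definition of $\ell$ give $D(p,p')<w$.
\end{proof}

\subsection{The Deviations}
\paragraph{Types and sponsors}
To each stretched edge $f=(x,y)$ we assign a type, a set $K_f$ of edges of $P(x,y)=p_0,\dots,p_t$, and up to two pairs called its \emph{sponsors}.

\begin{description}
\item[Type 0:] No inner node of $P(x,y)$ uses $f$. Let $K_f$ consist of the $f$-light edges. There is no sponsor. If $K_f\neq\emptyset$, then $\delta>w$, and \eqref{eq:id} and \eqref{eq:iso} give $w(K_f)\le L-2\delta=w+h<\delta+h$. In any case,
\[
w(K_f)\le\alpha w/2=(k-1)w.
\]

\item[Type 1:] Some inner node uses $f$, but it is not the case that both $p_1$ uses $f$ from $y$ to $x$ and $p_{t-1}$ uses $f$ from $x$ to $y$. We can name the endpoints so that $p_1$ does not use $f$ from $y$ to $x$, and some inner node $p$ uses $f$ from $x$ to $y$. Indeed, the first condition can be met by symmetry, and if the second then fails, exchanging $x$ and $y$ meets both. Let $K_f$ be the edge set of $P(p_1,y)$. Fix one such $p$ and let $\{p,y\}$ be the sponsor. By~\eqref{eq:iso},
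\[
w(K_f)\le L-\delta=kw.
\]

\item[Type 2:] The node $p_1$ uses $f$ from $y$ to $x$, and $p_{t-1}$ uses $f$ from $x$ to $y$. Starting from $x$, take the first block in which no node uses $f$ from $y$ to $x$. It exists by Lemma~\ref{lem:dir}, and it is not the first block. Let $(p_r,p_{r+1})$ be the edge joining the preceding block to it. This edge is not $f$-light, and $p_{r+1}$ does not use $f$ from $y$ to $x$. By Lemma~\ref{lem:dir}, $p_r$ does not use $f$ from $x$ to $y$. Let $K_f$ consist of all other edges of $P(x,y)$. The sponsors are $\{p_{t-1},y\}$ and $\{p_1,x\}$. Here
\[
w(K_f)\le L-(\delta-w)=(k+1)w.
\]
\end{description}

Up to exchanging $x$ and $y$, every sponsor of $f$ has the form $\{p,y\}$, where $p$ is an inner node of $P(x,y)$ and $Q(p,y)$ ends with $f$. Thus its route has at least two edges, and a pair sponsors at most two edges, one at each end of its route.

\paragraph{Classes of pairs}
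Consider a pair $\{u,z\}$ with route $x_0,\dots,x_m$, where $x_0=u$ and $x_m=z$. The pair is \emph{direct} if $m=1$. It is \emph{crossing} if there is an index $1<j<m$ such that $(x_{j-1},x_j)$ is stretched and
\[
u\in P(x_r,z)\ \text{ for all }r<j,\qquad z\in P(x_r,u)\ \text{ for all }r\ge j.
\]
As the chosen paths are simple and consistent,
\begin{equation}\label{eq:excl}
\text{no node $v$ satisfies both $u\in P(v,z)$ and $z\in P(v,u)$.}
\end{equation}
So $j$ is unique, and we call $(x_{j-1},x_j)$ the \emph{middle edge} of the pair. By Lemma~\ref{lem:F}(b), the first and last edges of the route of a crossing pair are plain. In particular, a crossing pair is not a sponsor. A crossing pair is \emph{cheap} if $d(u,z)\le D(u,z)$. A pair that is not direct, not a sponsor and not crossing is \emph{ordinary}.

\paragraph{Kept and purchased edges}
The set $K\subseteq E(G)$ of \emph{kept} edges is the union of
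\begin{itemize}
\item the edges of $G$ of weight $0$;
\item the paths $P(x,y)$ for the edges $(x,y)$ of $\OPT$ that are not stretched;
\item the sets $K_f$ for the stretched edges $f$;
\item the paths $P(u,z)$ for the cheap crossing pairs $\{u,z\}$.
\end{itemize}
Inspecting the three types shows the following.
\begin{enumerate}
\item[(K1)] $P(x,y)\subseteq K$ for every plain edge $(x,y)$. Indeed, each $f$-light edge lies in $K_f$ and is the chosen path between its endpoints.
\item[(K2)] If an inner node $p$ of $P(x,y)$ uses the stretched edge $(x,y)$ from $x$ to $y$, then the first edge of $P(p,y)$ is in $K$.
\item[(K3)] $P(p,y)\subseteq K$ for every sponsor $\{p,y\}$.
\end{enumerate}

In her deviation, agent $x$ deletes all her edges outside $K$. She \emph{purchases} a stretched edge $f=(x,y)$ if at least one of the following holds:
\begin{enumerate}
\item[(B1)] $f$ is the first edge of $Q(x,z)$ for some ordinary pair $\{x,z\}$;
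\item[(B2)] $Q(x,y)$ is the edge $f$, and the first edge of $P(x,y)$ is not in $K$.
\end{enumerate}
In both cases $Q(x,y)=f$. Let $n_f\in\{0,1,2\}$ be the number of endpoints that purchase $f$, and let $\beta_f\le n_f$ be the number of those that do not satisfy (B1) for $f$.

Let $G_u$ be the network in which only $u$ deviates, and let $\varphi_u(z):=d_{G_u}(u,z)$. Note that $G_u$ contains $K$ and every path of $G$ that avoids $u$. It also contains every simple path of $G$ that starts at $u$ with an edge of $K$. Define the \emph{surplus} of a pair as
\[
\sigma(u,z):=2kD(u,z)-\varphi_u(z)-\varphi_z(u).
\]
No deviation is improving, and $D\le d_{\OPT}$. Summing over all agents therefore gives
\begin{equation}\label{eq:start}
\cost(G)-k\cdot\cost(\OPT)\le\alpha\bigl(w(K)-k\,w(\OPT)\bigr)+\alpha\sum_{f}n_fw_f-\sum_{\{u,z\}}\sigma(u,z).
\end{equation}
Here and below, sums over $f$ range over the stretched edges. The next lemma says that every agent can still follow her routes. In particular, all $\varphi_u(z)$ are finite.

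\begin{lemma}\label{lem:step}
If $Q(u,y)$ ends with the edge $(x,y)$, then $\varphi_u(y)\le\varphi_u(x)+d(x,y)$.
\end{lemma}
\begin{proof}
If the edge is plain or $u\notin P(x,y)$, then $G_u$ contains $P(x,y)$. So let the edge be stretched and $u\in P(x,y)$; note that $u\ne y$. If $u$ is an inner node, then (K2) gives $\varphi_u(y)\le d(u,y)\le d(x,y)$. If $u=x$, then either $G_u$ contains $P(x,y)$, or by (B2) agent $u$ purchases the edge, whose weight is less than $d(x,y)$.
\end{proof}

\subsection{The Surplus of a Pair}
We treat the four classes of pairs in turn.

\begin{lemma}\label{lem:direct}
Let $\{x,y\}$ be direct. If its route is a plain edge, then $\sigma(x,y)\ge0$. If its route is a stretched edge $f$, then $\alpha n_fw_f-\sigma(x,y)\le2\delta_f+n_fh_f$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:step}, $\varphi_x(y)$ and $\varphi_y(x)$ are at most $d(x,y)$. This proves the first claim. If $x$ purchases $f$, then $\alpha w+\varphi_x(y)\le(\alpha+1)w=L+h$, and likewise for $y$. Thus $\alpha n_fw-\sigma(x,y)\le2L+n_fh-2kw$.
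\end{proof}

\begin{lemma}\label{lem:ord}
The surplus of an ordinary pair is at least the sum of $h_f$ over the stretched edges $f$ among the first and last edges of its route. In particular, it is non-negative.
\end{lemma}
\begin{proof}
Let $Q(u,z)=x_0,\dots,x_m$, and write $f_r:=(x_{r-1},x_r)$ and $L_r:=d(x_{r-1},x_r)$. Let $j\ge1$ be the least index with $u\notin P(x_j,z)$. Let $i\le m-1$ be the greatest index with $z\notin P(x_i,u)$. By~\eqref{eq:excl}, $j\le i+1$.

Agent $u$ can follow the route up to $x_j$ and then take $P(x_j,z)$. Agent $z$ can follow it backwards to $x_i$ and then take $P(x_i,u)$. Lemma~\ref{lem:step} and telescoping give
\begin{align*}
\varphi_u(z)&\le\varphi_u(x_1)+\sum_{1<r\le j}L_r+\sum_{r>j}\bigl(d(x_{r-1},z)-d(x_r,z)\bigr),\\
\varphi_z(u)&\le\varphi_z(x_{m-1})+\sum_{i<r<m}L_r+\sum_{r\le i}\bigl(d(x_r,u)-d(x_{r-1},u)\bigr).
\end{align*}
Each line has one term for each $f_r$, and that term is at most $L_r$. We compare the sum of the two terms for $f_r$ with $2k\,\ell(f_r)$.

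If $f_r$ is plain, the sum is at most $2L_r\le2k\,\ell(f_r)$. If $f=f_1$ is stretched, then $u$ purchases it by (B1), and the sum is at most $w_f+L_f=2kw_f-h_f$. The edge $f_m$ is symmetric.

Finally, let $f_r$ be stretched with $1<r<m$. If $i<r\le j$, then $r=j=i+1$ and the pair would be crossing. Hence $r>j$ or $r\le i$, so one of the two terms is a difference of distances to $z$ or to $u$. Neither node is an endpoint of $f_r$, so the sum is at most $2k\,\ell(f_r)$ by Lemma~\ref{lem:F}(a).
\end{proof}

\paragraph{Crossing pairs}
Crossing pairs can have negative surplus. For a stretched edge $f$, let
\[
X_f:=\sum\max\{0,-\sigma(u,z)\},
\]
where the sum ranges over the crossing pairs with middle edge $f$.

\begin{lemma}\label{lem:cross}
A cheap crossing pair satisfies $\sigma(u,z)\ge\alpha\,d(u,z)$. For every stretched edge $f=(x,y)$:
\begin{enumerate}
\item[(a)] $X_f\le h$, and $X_f\le h-g_y(p)$ and $X_f\le h-g_x(p)$ for every inner node $p$ of $P(x,y)$;
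\item[(b)] if $X_f>0$, then $\beta_f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a cheap pair, $P(u,z)\subseteq K$. Hence $\sigma(u,z)\ge(2k-2)d(u,z)=\alpha\,d(u,z)$.

Now let $\{u,z\}$ be a crossing pair with $\sigma(u,z)<0$. It is not cheap. Let $x_0,\dots,x_m$ be its route from $u$ to $z$, and let $f=(x,y)=(x_{j-1},x_j)$ be its middle edge. Put
\[
a:=d(u,x),\quad b:=d(y,z),\quad c:=d(u,z),\quad A:=D(u,x)+D(y,z)=D(u,z)-w,
\]
\[
\Lambda_u:=\sum_{r<j}d(x_{r-1},x_r),\qquad\Lambda_z:=\sum_{r>j}d(x_{r-1},x_r).
\]
Since $d(x,z)=a+c$ and $d(y,u)=b+c$, we have
\begin{equation}\label{eq:gg}
g_x(z)+g_y(u)=2(c-w).
\end{equation}
By~\eqref{eq:excl}, $P(y,z)$ avoids $u$ and $P(x,u)$ avoids $z$. So Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:phi}
\varphi_u(z)\le\Lambda_u+L+b,\qquad\varphi_z(u)\le\Lambda_z+L+a.
\end{equation}

\emph{Step 1: neither $G_u$ nor $G_z$ contains $P(u,z)$.}
Suppose that, say, $G_z$ contains it. Then $\varphi_u(z)+\varphi_z(u)\le\Lambda_u+b+L+c$. Lemma~\ref{lem:F}(a) with $Z=\emptyset$ gives $\Lambda_u+b\le\Lambda_u+\Lambda_z\le2kA$. By \eqref{eq:gain} and \eqref{eq:gg}, $c\le w+h$, so $L+c\le2kw$. Together these give $\sigma(u,z)\ge0$, a contradiction.

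This has two consequences. First, $P(u,z)$ has an inner node $v$. Otherwise it would be a single edge, which is either in $K$ or has only one owner.

Second, $u$ and $z$ are not on $P(x,y)$. They differ from $x$ and $y$ because $1<j<m$. If $u$ were an inner node, then the first edge of $P(u,y)$ would be in $K$ by (K2). As $z\in P(u,y)$, this is also the first edge of $P(u,z)$, contradicting Step~1. The argument for $z$ is symmetric.

\emph{Step 2: the deficit of one pair.}
For $1\le r<j$, both $P(x_{r-1},z)$ and $P(x_r,z)$ end with the subpath $P(u,z)$. Hence $v,z\notin\{x_{r-1},x_r\}$, and the difference $d(x_r,\cdot)-d(x_{r-1},\cdot)$ has the same value at $u$, $v$ and $z$. Lemma~\ref{lem:F}(a) with $Z=\{v,z\}$ yields
\[
d(x_{r-1},x_r)+2\bigl(d(x_r,u)-d(x_{r-1},u)\bigr)\le(\alpha+3)\,\ell(x_{r-1},x_r).
\]
Summing gives $\Lambda_u+2a\le(\alpha+3)D(u,x)$. Symmetrically, $\Lambda_z+2b\le(\alpha+3)D(y,z)$. With~\eqref{eq:phi} we obtain
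\[
-\sigma(u,z)\le2L+(\alpha+3)A-(a+b)-2k(A+w)=2\delta+A-(a+b).
\]
The pair is not cheap, so $A<c-w$. The triangle inequality gives $a+b\ge L-c$. Using \eqref{eq:id} and \eqref{eq:gg}, we conclude that
\begin{equation}\label{eq:one}
-\sigma(u,z)\le2\delta+2c-w-L=g_x(z)+g_y(u)-h.
\end{equation}

\emph{Step 3: summation.}
Consider all pairs of negative surplus with middle edge $f$. Let $U$ be the set of their members $u$ on the side of $x$. For $u\in U$, let $Z_u\ne\emptyset$ be the set of her partners $z$ on the side of $y$. By \eqref{eq:one} and \eqref{eq:gain}, the pairs belonging to $u$ contribute at most
\[
\sum_{z\in Z_u}g_x(z)-|Z_u|\bigl(h-g_y(u)\bigr)\le h-\bigl(h-g_y(u)\bigr)=g_y(u)
\]
to $X_f$. Hence $X_f\le\sum_{u\in U}g_y(u)$. The set $U$ is disjoint from $P(x,y)$. Applying~\eqref{eq:gain} to $U$ and to $U\cup\{p\}$ proves the first two bounds in (a). The third is symmetric.

For (b), take one pair $\{u,z\}$ as above. The route $Q(x,z)$ has at least two edges and starts with the stretched edge $f$. So $\{x,z\}$ is neither direct nor crossing. It does not sponsor $f$, as $z\notin P(x,y)$, and it does not sponsor the last edge of its route, which is plain. Thus $\{x,z\}$ is ordinary, and $x$ satisfies (B1). Symmetrically, so does $y$.
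\end{proof}

\paragraph{Sponsors}
It remains to show that the sponsors can pay for what is left over. The \emph{deficit} of a stretched edge $f$ is
\[
\Delta_f:=\alpha\bigl(w(K_f)-kw_f\bigr)+2\delta_f+\beta_fh_f+X_f.
\]

\begin{lemma}\label{lem:sponsor}
The sum $\sum_f\Delta_f$ is at most the total surplus of the sponsor pairs.
\end{lemma}
\begin{proof}
We first divide the surplus into shares. A pair that sponsors only one edge gives its whole surplus to that edge. A pair that sponsors two edges $f,f'$ gives $2kw_f$ to $f$ and $2kw_{f'}$ to $f'$.

To see that the latter is affordable, let the pair be $\{p,y\}$, with $f=(x,y)$ and $f'=(x',p)$. Its route is $p,x',\dots,x,y$, where possibly $x'=x$. Put $c:=d(p,y)$. Since $p\in P(x,y)$ and $y\in P(x',p)$,
\[
2c=\bigl(d(x,y)-d(x',y)\bigr)+\bigl(d(x',p)-d(x,p)\bigr)\le2kD(x',x),
\]
where the inequality is Lemma~\ref{lem:F}(c). By (K3), $\sigma(p,y)\ge2kD(p,y)-2c\ge2kw_f+2kw_{f'}$.

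Next, let $\{p,y\}$ be a sponsor of $f=(x,y)$, with $p$ an inner node of $P(x,y)$. We have $g_y(p)=2d(p,y)-L-w$. So (K3) and~\eqref{eq:id} give
\begin{equation}\label{eq:sp}
\sigma(p,y)\ge2kD(p,x)+2kw-2d(p,y)=2kD(p,x)+h-g_y(p).
\end{equation}
As $y\notin Q(p,x)$, Lemma~\ref{lem:F}(c) and~\eqref{eq:iso} yield
\begin{equation}\label{eq:px}
kD(p,x)\ge d(x,y)-d(p,y)=d(p,x)\ge\delta.
\end{equation}
By Lemma~\ref{lem:cross}(a), it follows that $\sigma(p,y)\ge2\delta+X_f$. Also $2kw\ge\alpha w\ge2\delta+h\ge2\delta+X_f$. Hence
\begin{equation}\label{eq:share}
\text{each sponsor of $f$ gives $f$ a share of at least $2\delta+X_f$.}
\end{equation}
We now check, type by type, that the shares given to $f$ cover $\Delta_f$.

\emph{Type 0.} Lemma~\ref{lem:cross} gives $\beta_fh+X_f\le2h$. Hence $\Delta_f\le-\alpha w+2\delta+2h=0$.

\emph{Type 1.} Here $\Delta_f\le2\delta+\beta_fh+X_f$. If $\beta_f=0$, then \eqref{eq:share} suffices. Suppose $\beta_f>0$. The last edge of $P(x,y)$ is in $K$, so $y$ does not satisfy (B2). Thus $\beta_f=1$, and the first edge of $P(x,y)$ is not in $K$. Moreover, $X_f=0$ by Lemma~\ref{lem:cross}(b). So $\Delta_f\le2\delta+h\le2kw$, and it suffices to show that the sponsor $\{p,y\}$ has surplus at least $2\delta+h$.

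Let $q$ be the neighbor of $x$ on $Q(x,p)$. Then $q\ne y$. If $q=p$, then $(x,p)$ is plain by Lemma~\ref{lem:F}(b), and (K1) puts the first edge of $P(x,y)$ into $K$. Hence $q\ne p$. Lemma~\ref{lem:F}(a), applied to the edge $(x,q)$ and the node $y$, gives
\[
2kD(p,x)\ge2k\,\ell(x,q)\ge d(x,q)+L-d(q,y)=2\delta+h-g_y(q).
\]
By \eqref{eq:sp} and \eqref{eq:gain},
\[
\sigma(p,y)\ge2\delta+2h-g_y(p)-g_y(q)\ge2\delta+h.
\]

\emph{Type 2.} Both end edges of $P(x,y)$ are in $K$, so $\beta_f=0$ and $\Delta_f\le\alpha w+2\delta+X_f$. One of these two distinct edges has weight at most $L/2$. By symmetry, let it be $(p,y)$ with $p=p_{t-1}$. Then $d(p,x)\ge d(p,y)$, and \eqref{eq:sp} and \eqref{eq:px} give $\sigma(p,y)\ge2kw$. So this sponsor gives a share of at least $2kw\ge\alpha w$. The other sponsor covers $2\delta+X_f$ by~\eqref{eq:share}.
\end{proof}

\subsection{Price of Anarchy}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
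We bound the right side of~\eqref{eq:start}. An edge $(x,y)$ of $\OPT$ that is not stretched contributes weight at most $k\,w(x,y)$ to $K$. Therefore
\[
\alpha\bigl(w(K)-k\,w(\OPT)\bigr)\le\sum_f\alpha\bigl(w(K_f)-kw_f\bigr)+\sum_{\{u,z\}\text{ cheap}}\alpha\,d(u,z).
\]
Only stretched edges that are the route of a direct pair are purchased. So Lemma~\ref{lem:direct} gives
\[
\alpha\sum_fn_fw_f-\sum_{\text{direct}}\sigma\le\sum_f(2\delta_f+n_fh_f).
\]
Each purchase satisfying (B1) is witnessed by one end of the route of an ordinary pair, and different purchases have different witnesses. Thus Lemmas~\ref{lem:ord} and~\ref{lem:cross} give
\[
\sum_{\text{ordinary}}\sigma\ge\sum_f(n_f-\beta_f)h_f,\qquad
\sum_{\text{crossing}}\sigma\ge\sum_{\{u,z\}\text{ cheap}}\alpha\,d(u,z)-\sum_fX_f.
\]
Substituting these four inequalities into~\eqref{eq:start} and applying Lemma~\ref{lem:sponsor}, we get
\[
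\cost(G)-k\cdot\cost(\OPT)\le\sum_f\Delta_f-\sum_{\text{sponsors}}\sigma\le0.
\]

For tightness we recall an example of Bil\`o et al.~\cite{BFLM19}. Take three agents $a,b,c$ with $w(a,b)=0$, $w(a,c)=1$ and $w(b,c)=k$. Let $b$ own $(a,b)$ and $(b,c)$. She cannot delete either edge without disconnecting the network. The missing edge costs $\alpha$. It would save $a$ a distance cost of $k-1=\alpha/2$, and it would save $c$ a distance cost of $2(k-1)=\alpha$. So this network is in NE. Its social cost is $(\alpha+4)k$, whereas the path $b,a,c$ has social cost $\alpha+4$.
\end{proof}

The only edges that agents add anywhere in the proof are edges of $\OPT$. This gives the following extension, which covers the setting in which some edges cannot be bought at all.

\begin{corollary}
On any connected weighted host graph, complete or not, every connected NE has social cost at most $\frac{\alpha+2}{2}\cost(\OPT)$.
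\end{corollary}

\section{Conclusion}
The Price of Anarchy of the GNCG is $(\alpha+2)/2$ for every $\alpha>0$. In the worst case, arbitrary weights are therefore no more harmful than tree metrics.

Our deviations may delete and buy several edges at once, whereas the metric bound of~\cite{BFLM19} uses only single additions. For connected Greedy Equilibria with arbitrary weights, our results place the worst ratio between $(\alpha+2)/2$ and $\alpha+1$, and we leave its exact value open. Our results also do not address whether every instance of the GNCG has a Nash Equilibrium.

\end{document}
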